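\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\D}{\Delta}
\newcommand{\Ha}{\mathcal{H}_\alpha}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ca}{\operatorname{Cap}}

\begin{document}

\title[The sharp integrability problem]{The Sharp Integrability Problem \\ for Monge-Amp\`ere Measures \\ with H\"older Continuous Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $u$ be a plurisubharmonic function on a domain of $\C^n$, H\"older continuous with exponent $0<\alpha\le 1$.

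We determine which exponentials of plurisubharmonic functions are integrable against all measures of the form $(dd^cu)^n$, up to the critical exponent.

We first show that the mass of a sublevel set of a plurisubharmonic function is at most its volume to the power $\alpha/2$, up to an arbitrarily small exponential loss.

We then prove that the $\alpha$-H\"older integrability exponent of every plurisubharmonic function equals $\alpha$ times its complex singularity exponent. In particular, the best threshold on the Lelong number in Skoda's theorem for these measures is $\alpha$, in every dimension. We also find the best exponent in their interior domination by the Monge-Amp\`ere capacity.

The main step is a covering of sublevel sets by a small number of curved boxes, on each of which the largest possible mass can be computed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

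Skoda's theorem relates the Lelong numbers of a plurisubharmonic function $\f$ to the integrability of $e^{-\f}$ against the Lebesgue measure. In complex dynamics and in the study of degenerate Monge-Amp\`ere equations one needs similar statements for measures which are singular, but have a H\"older continuous potential. Such statements have been available since \cite{DNS10}. The purpose of this paper is to find their exact exponents.

\subsection{Statement of the problem}

We write $dd^c=\frac{i}{\pi}\partial\bar\partial$, so that $(dd^c\log|z|)^n$ is the Dirac mass at the origin, and we denote by $\lambda$ the Lebesgue measure. We fix $0<\alpha\le1$ once and for all, and $[u]_\alpha$ stands for the H\"older seminorm of exponent $\alpha$ of a function $u$ on its domain.

Let $\f\not\equiv-\infty$ be plurisubharmonic (psh) near a point $x\in\C^n$. Its complex singularity exponent is
$$
c_x(\f):=\sup\{c>0\,;\ e^{-2c\f}\ \text{is $\lambda$-integrable near } x\}.
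$$
If $\nu_x(\f)$ is the Lelong number, Skoda's inequalities \cite{Sk72} read
\begin{equation}\label{eq:Skoda}
1/\nu_x(\f)\le c_x(\f)\le n/\nu_x(\f).
\end{equation}
The \emph{$\alpha$-H\"older integrability exponent} $c_{x,\alpha}(\f)$ is the supremum of the numbers $c>0$ with the following property: for every psh function $u$ near $x$ with $[u]_\alpha<+\infty$, the function $e^{-c\f}$ is $(dd^cu)^n$-integrable in some neighbourhood of $x$.

\smallskip

{\it The sharp integrability problem:}

$(i)$ What is the value of $c_{x,\alpha}(\f)$? In particular, which bound on $\nu_x(\f)$ ensures that $e^{-\f}$ is integrable near $x$ against all these measures?

$(ii)$ Do the corresponding estimates hold uniformly in $\f$ and $u$?

\smallskip

T.-C. Dinh, V.-A. Nguyen and N. Sibony proved in \cite{DNS10} that $c_{x,\alpha}(\f)>0$, with estimates that are uniform on compact families of psh functions. L. Kaufmann \cite{Kau17} then showed that $e^{-\f}$ is integrable near $x$ as soon as
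\begin{equation}\label{eq:Kaufmann}
\nu_x(\f)<\frac{2\alpha}{\alpha+n(2-\alpha)}.
\end{equation}
The pair $\f=\alpha\log|z_1|$, $u=|z_1|^\alpha+|z_2|^2+\dots+|z_n|^2$ shows that the threshold cannot exceed $\alpha$. Thus \eqref{eq:Kaufmann} is optimal when $n=1$, and leaves a gap by a factor of order $n$ in higher dimension.

Recently S. Terzi and O. Yazici \cite{TY26}, whose terminology we follow up to normalization, improved Kaufmann's lower bound and obtained a sharp lower bound for psh functions of a special type. To our knowledge, neither the value of the exponent nor the best threshold was known in general.

Our starting point is the method by which M. Charabati and A. Zeriahi \cite{CZ20} treat the continuous subsolution problem; see also \cite{DN14,KN20}. The potential is replaced by a regularization at scale $\delta$. This splits the mass into two terms, one governed by the modulus of continuity of the potential and the other by the volume, and one optimizes in $\delta$. For psh functions this estimate gives the constant in \eqref{eq:Kaufmann}. It uses the same scale in all directions, whereas a sublevel set is usually much thinner in some directions than in others. We shall run the argument one direction at a time, in coordinates adapted to the sublevel set, and use the isotropic estimate only to dispose of negligible pieces.

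\subsection{Main results}
The first result compares the mass of a sublevel set with its volume.

\medskip

{\bf Theorem 1}. {\it Let $\Omega\Subset\C^n$ be a domain, $K\subset\Omega$ a compact set and $0<\e<1$. There is a constant $C=C(K,\Omega,\alpha,\e)$ such that for all psh functions $u$ and $\f$ on $\Omega$ with $[u]_\alpha\le1$ and $\f\le0$, and all $t\ge0$,
$$
\int_{K\cap\{\f<-t\}}(dd^cu)^n\le C\,e^{\e t}\,\lambda\big(\{\f<-(1-\e)t\}\big)^{\alpha/2}+C\,e^{-t/\e}.
$$}

\smallskip

It implies a uniform integrability theorem, which answers question $(ii)$.

\medskip

{\bf Theorem 2}. {\it Let $\Omega\Subset\C^n$ be a domain, $K\subset\Omega$ a compact set and $0<\theta<\alpha$. There is a constant $C=C(K,\Omega,\alpha,\theta)$ such that for all psh functions $u$ and $\f$ on $\Omega$ with $[u]_\alpha\le1$ and $\f\le0$,
$$
\int_K e^{-\theta\f}\,(dd^cu)^n\le C\Big(\int_\Omega e^{-2\f}\,d\lambda\Big)^{\alpha/2}.
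$$}

\smallskip

The next theorem says that the exponent obtained in this way is exact for each individual function $\f$. It answers question $(i)$.

\medskip

{\bf Theorem 3}. {\it For every function $\f\not\equiv-\infty$ which is psh near $x\in\C^n$,
$$
c_{x,\alpha}(\f)=\alpha\,c_x(\f).
$$
In particular, if $\nu_x(\f)<\alpha$, then $e^{-\f}$ is integrable near $x$ against $(dd^cu)^n$ for every psh function $u$ with $[u]_\alpha<+\infty$. The threshold $\alpha$ is optimal in every dimension.}

\medskip

Finally we obtain the best exponent in the domination by the Bedford-Taylor capacity $\Ca(\cdot,\Omega)$.

\medskip

{\bf Theorem 4}. {\it Let $\Omega\Subset\C^n$ be a hyperconvex domain, $K\subset\Omega$ a compact set and $0<q<n\alpha$. There is a constant $C=C(K,\Omega,\alpha,q)$ such that for every psh function $u$ on $\Omega$ with $[u]_\alpha\le1$ and every compact set $E\subset K$,
$$
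\int_E(dd^cu)^n\le C\exp\big(-q\,\Ca(E,\Omega)^{-1/n}\big).
$$
The statement is false for $q>n\alpha$.}

\medskip

An inequality of this shape is proved in \cite[Corollary 4.2]{CZ20}, with an exponent that stays bounded as $n$ grows. That inequality holds up to the boundary when $u$ vanishes there, while ours is an interior one. We do not treat the limiting case $q=n\alpha$.

The upper estimates above apply as well to mixed measures, since $dd^cu_1\wedge\dots\wedge dd^cu_n\le(dd^c(u_1+\dots+u_n))^n$.

\subsection{Organization of the paper}

Section 1 fixes the notation and introduces the two kinds of parametrized sets that we use, called charts and boxes.

\smallskip

Section 2 contains the mass estimates. We give a local form of the two-term estimate of \cite{CZ20}. We then show that the largest mass a box can carry is comparable to its volume to the power $\alpha/2$.

\smallskip

In Section 3 we cover the sublevel sets of a psh function by few boxes, up to a negligible set, and we prove Theorem 1. The covering follows the pattern of Yomdin's reparametrizations \cite{Yom87}. Much finer holomorphic decompositions of analytic sets are constructed in \cite{BN19}, but we need control of the Jacobian matrices and give a direct argument. The passage from psh to holomorphic functions is a variant of Demailly's approximation \cite{Dem92}, used in the spirit of \cite{DK01}.

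\smallskip

Section 4 contains the proofs of Theorems 2, 3 and 4, followed by some consequences.

\section{Preliminary results}

\subsection{Monge-Amp\`ere measures}
We write $|\cdot|$ for the euclidean norm, $B(a,r)$ for the euclidean ball, $\beta:=dd^c|z|^2$ and
$$
\D_r:=\{z\in\C^n\,;\ \max_j|z_j|<r\}.
$$
Unless otherwise stated, constants depend only on $n$ and $\alpha$. We denote by $\Ha$ the set of psh functions $u$ on $\D_4$ with $u(0)=0$ and $[u]_\alpha\le1$, and we put $\mu_u:=(dd^cu)^n$.

We use freely the basic facts of Bedford-Taylor theory for bounded psh functions \cite{BT82,GZ17}: the Chern-Levine-Nirenberg inequalities, integration by parts, continuity under uniform convergence, invariance under biholomorphisms, and the fact that Monge-Amp\`ere measures put no mass on pluripolar sets.

We also need the Ohsawa-Takegoshi theorem for a point \cite{OT87}. There is $c_n>0$ such that for every psh function $\psi$ on $\D_4$ and every $a\in\D_4$, there is a holomorphic function $f$ on $\D_4$ with
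\begin{equation}\label{eq:OT}
\int_{\D_4}|f|^2e^{-2\psi}\,d\lambda\le1\qquad\text{and}\qquad|f(a)|\ge c_n\,e^{\psi(a)}.
\end{equation}

\subsection{Charts and boxes}
For a holomorphic map $G$ we denote by $G'$ its Jacobian matrix, and by $\Lambda^kG'$ the vector formed by all the minors of order $k$ of $G'$. The norm $|\Lambda^kG'|$ is unchanged by unitary transformations of the source and of the target. The \emph{core} of a map $G$ defined on $\D_2$ is the set $G(\D_1)$.

\begin{definition}
1. A \emph{chart} is an injective holomorphic map $G:\D_2\to\C^n$ whose Jacobian determinant is constant. We set $J(G):=|\det G'|$. The chart is \emph{balanced} if
$$
\sup_{\D_2}|\Lambda^kG'|\le5\inf_{\D_2}|\Lambda^kG'|,\qquad1\le k\le n.
$$

2. A \emph{$C_0$-box} with radii $r_1\ge\dots\ge r_n>0$ is a holomorphic map $H:\D_2\to\C^n$ such that, in some unitary coordinates of the target and for every $k$, the component $H_k$ depends only on $\zeta_1,\dots,\zeta_k$, and
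\begin{equation}\label{eq:box}
\Big|\frac{\partial H}{\partial\zeta_k}\Big|\le C_0\,r_k,\qquad\Big|\frac{\partial H_k}{\partial\zeta_k}-r_k\Big|\le\frac{r_k}2\qquad\text{on }\D_2.
\end{equation}
\end{definition}

When $\zeta_1,\dots,\zeta_{k-1}$ are fixed, the map $\zeta_k\mapsto H_k(\zeta)$ expands distances by a factor at least $r_k/2$. A box is therefore injective, and
\begin{equation}\label{eq:volbox}
C^{-1}(r_1\cdots r_n)^2\le\lambda(H(\D_1))\le C\,(r_1\cdots r_n)^2 .
\end{equation}

\begin{lemma}\label{lem:normal}
There is a constant $C_0=C_0(n)$ such that the core of any balanced chart $G$ is covered by the cores of at most $C_0$ many $C_0$-boxes whose images lie in $G(\D_2)$.
\end{lemma}

\begin{proof}
In this proof $C$ and the small numbers $\tau,\tau_1,\tau_2,\tau_3$ depend only on $n$. It suffices to find, for each $b\in\D_1$, a box with image in $G(\D_2)$ whose core contains $G(B(b,\tau))$.

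Let $r_1\ge\dots\ge r_n$ be the singular values of $G'(b)$, and put $D_0:=1$ and $D_k:=r_1\cdots r_k$. After a translation and unitary changes of coordinates, $b=0$, the map $G$ is defined on $B(0,1)$ and $G'(0)=\operatorname{diag}(r_1,\dots,r_n)$. As $G$ is balanced, all minors of order $k$ of $G'$ are bounded by $CD_k$ on $B(0,1)$. Let $M_k$ be the leading principal minor of order $k$, with $M_0:=1$. Then $M_k(0)=D_k$, and the Cauchy estimates give $|M_k|\ge D_k/2$ on $B(0,\tau_1)$.

On this ball let $\xi_k=e_k+\sum_{l<k}a_{k,l}\,e_l$ be the holomorphic vector field determined by $dG_j(\xi_k)=0$ for $j<k$. Cramer's rule gives $|\xi_k|\le C$, and clearly $\xi_k(0)=e_k$. For $j\ge k$, the product $M_{k-1}\,dG_j(\xi_k)$ is the minor of $G'$ with rows $1,\dots,k-1,j$ and columns $1,\dots,k$. Hence
\begin{equation}\label{eq:xi}
|dG(\xi_k)|\le CD_k/D_{k-1}=Cr_k .
\end{equation}

Let $\Phi^k$ be the flow of $\xi_k$ in complex time. For $\zeta\in\D_{\tau_2}$ define
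$$
\Psi(\zeta):=\Phi^n_{\zeta_n}\circ\dots\circ\Phi^1_{\zeta_1}(0)\in B(0,\tau_1),\qquad H:=G\circ\Psi .
$$
Since $G_j$ is invariant under $\Phi^k$ for $k>j$, the component $H_j$ depends only on $\zeta_1,\dots,\zeta_j$. By \eqref{eq:xi},
$$
|H(\zeta)-H(\zeta_1,\dots,\zeta_{k-1},0,\dots,0)|\le C(r_k+\dots+r_n)\le Cr_k .
$$
The Cauchy estimates then bound $\partial H/\partial\zeta_k$ and its first derivatives by $Cr_k$ on $\D_{\tau_2/2}$. Moreover $\Psi'(0)$ is the identity, so that $\partial H_k/\partial\zeta_k(0)=r_k$. For $\tau_3$ small enough, the map $\zeta\mapsto H(\tau_3\zeta)$ is thus a box with radii $\tau_3r_k$. Finally $\Psi$ is bounded by $1$ and $\Psi'(0)$ is the identity, so $\Psi(\D_{\tau_3})$ contains a ball $B(0,\tau)$.
\end{proof}

From now on a \emph{box} is a $C_0$-box for this constant $C_0$. Translates and dilates of boxes are boxes.

\section{Monge-Amp\`ere measures of H\"older continuous potentials}

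\subsection{The two-term estimate}
The following lemma is a local form of \cite[Theorem 2.2]{CZ20}, pulled back by a holomorphic map. Arguments of the same kind appear in \cite{DNS10,DN14,Kau17}. Put
$$
\gamma:=\frac{\alpha}{\alpha+n(2-\alpha)} .
$$

\begin{lemma}\label{lem:twoterm}
Let $u\in\Ha$, let $G:\D_2\to\D_2$ be holomorphic, and let $v_1\ge v_2$ be psh functions on $\D_2$ with values in $[-1,0]$. Then
$$
\int_{\D_1}(v_1-v_2)\,(dd^c(u\circ G))^n\le C\Big(\int_{\D_2}(v_1-v_2)\,|\det G'|^2\,d\lambda\Big)^{\gamma}.
$$
In particular, if $G$ is a chart, then $\mu_u(G(\D_1))\le C\,J(G)^{2\gamma}$.
\end{lemma}

\begin{proof}
Let $w:=v_1-v_2$ and let $I$ be the integral on the right. If $I\ge1$, the Chern-Levine-Nirenberg inequality gives the result, so we assume $I<1$.

For $0<\delta<1$ let $u_\delta$ be the standard regularization of $u$ by convolution. It is psh on $\D_3$, where $|u-u_\delta|\le\delta^\alpha$ and $dd^cu_\delta\le C\delta^{\alpha-2}\beta$. Set $U:=u\circ G$, $U_\delta:=u_\delta\circ G$ and
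$$
T:=\sum_{j=0}^{n-1}(dd^cU)^j\wedge(dd^cU_\delta)^{n-1-j}.
$$
Fix a test function $\chi\ge0$ on $\D_2$, equal to $1$ on $\D_1$. It is a difference of two bounded positive psh functions, and $w=(v_1+1)-(v_2+1)$. The identity $2ab=(a+b)^2-a^2-b^2$ then shows that $\chi w=p-q$, where $p,q$ are psh and $|p|,|q|\le C$. Integrating by parts,
$$
\int\chi w\,(dd^cU)^n=\int\chi w\,(dd^cU_\delta)^n+\int(U-U_\delta)\,dd^c(p-q)\wedge T .
$$
The first term on the right is at most $C\delta^{n(\alpha-2)}I$. The second is an integral over the support of $\chi$, and is at most $C\delta^\alpha$ by the Chern-Levine-Nirenberg inequality. We conclude by taking $\delta^{\alpha+n(2-\alpha)}=I$, or by letting $\delta\to0$ if $I=0$. The last assertion is the case $v_1=0$, $v_2=-1$.
\end{proof}

\subsection{Mass estimates on boxes}
We now repeat the same integration by parts, but the comparison potential is obtained by freezing one variable. Its Monge-Amp\`ere measure vanishes, so the volume term disappears.

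\begin{lemma}\label{lem:aniso}
Let $\e_1\ge\dots\ge\e_n>0$ and let $U_1,\dots,U_n$ be continuous psh functions on $\D_2$. Assume that for all $j$ and $k$,
\begin{equation}\label{eq:osc}
|U_j(\zeta)-U_j(\zeta^*)|\le\e_k\quad\text{whenever }\zeta_i=\zeta_i^*\text{ for all }i<k .
\end{equation}
Then $\int_{\D_1}dd^cU_1\wedge\dots\wedge dd^cU_n\le C\,\e_1\cdots\e_n$.
\end{lemma}

\begin{proof}
Convolution preserves \eqref{eq:osc} on a smaller polydisc. It is therefore enough to treat smooth functions, for an arbitrary pair $\D_a\Subset\D_b$ in place of $\D_1\Subset\D_2$ and with $C=C(n,a,b)$. We argue by induction on $n$. Let $\chi\ge0$ be a test function on $\D_{(a+b)/2}$, equal to $1$ on $\D_a$. For $n=1$ we have
$$
\int\chi\,dd^cU_1=\int(U_1-U_1(0))\,dd^c\chi\le C\e_1 .
$$

For $n\ge2$ put $\widetilde U_j(\zeta):=U_j(\zeta_1,\dots,\zeta_{n-1},0)$. These functions are psh, satisfy \eqref{eq:osc}, and $|U_j-\widetilde U_j|\le\e_n$. They depend on $n-1$ variables only, so $\bigwedge_jdd^c\widetilde U_j=0$. Setting $T_j:=\bigwedge_{i<j}dd^c\widetilde U_i\wedge\bigwedge_{i>j}dd^cU_i$, we get
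\begin{align*}
\int\chi\bigwedge_jdd^cU_j&=\sum_j\int(U_j-\widetilde U_j)\,dd^c\chi\wedge T_j\\
&\le C\e_n\sum_{j,l}\int_{\D_{(a+b)/2}}T_j\wedge i\,d\zeta_l\wedge d\bar\zeta_l .
\end{align*}
We compute the last integral by slicing along the hyperplanes $\{\zeta_l=\text{const}\}$. On such a slice the potentials of $T_j$ satisfy \eqref{eq:osc} with the sequence $(\e_k)_{k\ne l}$. By the induction hypothesis the integral is at most $C\prod_{k\neq l}\e_k\le C\e_1\cdots\e_{n-1}$.
\end{proof}

\begin{corollary}\label{cor:upper}
If $u\in\Ha$ and $H$ is a box with image in $\D_2$, then
$$
\mu_u(H(\D_1))\le C\,\lambda(H(\D_1))^{\alpha/2}.
$$
\end{corollary}

\begin{proof}
By \eqref{eq:box}, the function $u\circ H$ satisfies \eqref{eq:osc} with $\e_k=Cr_k^\alpha$. Apply Lemma \ref{lem:aniso} and \eqref{eq:volbox}.
\end{proof}

\subsection{Potentials concentrated on a box}
The preceding estimate is attained on every box, by a potential defined on the whole space.

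\begin{proposition}\label{prop:lower}
For every box $H$ there is a psh function $v$ on $\C^n$ such that $[v]_\alpha\le C$ and
$$
\int_{H(\D_1)}(dd^cv)^n\ge C^{-1}\lambda(H(\D_1))^{\alpha/2}.
$$
\end{proposition}

\begin{proof}
We work in the unitary coordinates attached to $H$, in three steps.

\smallskip

1) {\it Local potentials.} For $1\le k\le n$ and $0<s\le2$, let $Z_k(s)$ be the set of points $z\in\C^n$ such that
$$
(z_1,\dots,z_k)=(H_1,\dots,H_k)(\zeta_1,\dots,\zeta_k)\quad\text{with }|\zeta_1|,\dots,|\zeta_k|<s,
$$
and let $Z_0(s):=\C^n$. These sets are open, and $\overline{Z_k(1)}\subset Z_k(2)\subset Z_{k-1}(2)$. On $Z_k(2)$ the coordinates $\zeta_1,\dots,\zeta_k$ are holomorphic functions of $z$. For $0\le k\le n$ we set there
$$
p_k(z):=H(\zeta_1,\dots,\zeta_k,0,\dots,0),\qquad\rho_k(z):=\sum_{j=1}^n|z_j-p_{k,j}(z)|^\alpha .
$$
The function $\rho_k$ is psh. By \eqref{eq:box}, $H'=L\cdot\operatorname{diag}(r_1,\dots,r_n)$ with $L$ lower triangular, and both $L$ and $L^{-1}$ are bounded by $C$. Hence $|d\zeta_j|\le C/r_j$ and $|dp_k|\le C$. It follows that
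\begin{equation}\label{eq:segment}
|\rho_k(a)-\rho_k(b)|\le C|a-b|^\alpha\quad\text{if the segment }[a,b]\text{ lies in }Z_k(2).
\end{equation}

Let $y_k:=z_k-p_{k-1,k}(z)$. This function is holomorphic on $Z_{k-1}(2)$, and $\rho_{k-1}\ge|y_k|^\alpha$. We record three consequences of \eqref{eq:box}.
\begin{enumerate}[(a)]
\item On $Z_k(2)$ we have $|y_k|\ge r_k|\zeta_k|/2$ and $|p_k-p_{k-1}|\le C_0r_k|\zeta_k|$. Therefore $\rho_k\le C_1\rho_{k-1}$ on this set, for some $C_1\geq 1$.
\item If $z\in Z_{k-1}(s)$ and $|y_k(z)|<sr_k/2$, then $z\in Z_k(s)$.
\item On $H(\D_s)$ we have $\rho_{k-1}\le C(sr_k)^\alpha$.
\end{enumerate}

\smallskip

2) {\it Extension to $\C^n$.} We construct psh functions $v_0,\dots,v_{n-1}$ on $\C^n$, and constants $c_k,\tau_k\in(0,1]$ depending only on $n$ and $\alpha$, such that $[v_k]_\alpha\le C$ and
\begin{enumerate}[(i)]
\item $v_k\ge\rho_k$ on $Z_k(2)$, with equality on $H(\D_{\tau_k})$;
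\item $v_k\ge c_kr_k^\alpha$ outside $Z_k(1)$.
\end{enumerate}
We take $v_0:=\rho_0$ and $c_0=\tau_0=1$; condition (ii) is empty for $k=0$.

Assume that $v_{k-1}$ is constructed and let $z\notin Z_k(1)$. If $z\notin Z_{k-1}(1)$, then $v_{k-1}(z)\ge c_{k-1}r_k^\alpha$ by (ii). Otherwise $|y_k(z)|\ge r_k/2$ by (b), and $v_{k-1}(z)\ge r_k^\alpha/2$ by (i). So $v_{k-1}\ge2c_kr_k^\alpha$ outside $Z_k(1)$, with $c_k:=c_{k-1}/4$. Put
$$
W:=2C_1(v_{k-1}-c_kr_k^\alpha).
$$
Outside $Z_k(1)$ we have $W\ge C_1v_{k-1}$. By (a) and (i), this gives $W\ge\rho_k$ on $Z_k(2)\setminus Z_k(1)$. Hence
$$
v_k:=\begin{cases}\max\{\rho_k,W\}&\text{on }Z_k(2),\\ W&\text{elsewhere}\end{cases}
$$
is continuous and psh on $\C^n$, and satisfies (ii). By (c), $W\le0$ on $H(\D_{\tau_k})$ if $\tau_k\le\tau_{k-1}$ is small enough, which gives (i).

To bound $[v_k]_\alpha$, take $a,b\in\C^n$. If $v_k(a)=W(a)$, then $v_k(a)-v_k(b)\le W(a)-W(b)\le C|a-b|^\alpha$. If not, let $b'$ be the first point of $[a,b]$ at which $v_k=W$, or $b'=b$ if there is none. Then $[a,b']\subset\overline{Z_k(1)}$ and $v_k=\rho_k$ on $[a,b']$. We apply \eqref{eq:segment} to $a,b'$, and the previous case to $b',b$ if $b'\neq b$.

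\smallskip

3) {\it The mass.} Let $v:=v_0+\dots+v_{n-1}$ and $\tau:=\tau_{n-1}$. On $H(\D_\tau)$ the function $v-\sum_k|y_k|^\alpha$ is psh, by (i). The map $y=(y_1,\dots,y_n)$ is injective on $H(\D_\tau)$, and its image contains the polydisc $\{|y_k|<\tau r_k/2,\ 1\le k\le n\}$. Therefore
$$
\int_{H(\D_\tau)}(dd^cv)^n\ge\prod_{k=1}^n\int_{\{|y_k|<\tau r_k/2\}}dd^c|y_k|^\alpha=\prod_{k=1}^n\alpha\,(\tau r_k/2)^\alpha ,
$$
and we conclude by \eqref{eq:volbox}.
\end{proof}

\section{Covering sublevel sets by boxes}

\subsection{Tubes around algebraic hypersurfaces}
The proof of the next lemma is the classical induction on the dimension by means of discriminants. A related reduction to graphs is used in \cite[Section 3]{DDK24} to bound Monge-Amp\`ere masses near subvarieties. It will be essential that the exponent $\kappa$ does not depend on the degree.

\begin{lemma}\label{lem:tube}
For every $0<\e<1$ there is $\kappa=\kappa(n,\e)\in(0,1)$ with the following property. Given $d,R\ge1$, there is $A=A(n,\e,d,R)$ such that for every polynomial $P\ne0$ of degree at most $d$ and every $0<s<1$, the set
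$$
\{z\in\D_R\,;\ \dist(z,\{P=0\})\le s\}
$$
is covered by the cores of finitely many charts $G_i:\D_2\to\D_A$ satisfying $\sum_iJ(G_i)^\e\le As^\kappa$.
\end{lemma}

\begin{proof}
Here $A$ denotes various constants depending on $n,\e,d,R$. We may assume that $s$ is small, for otherwise the single chart $\zeta\mapsto R\zeta$ will do. When $n=1$ we use the charts $\zeta\mapsto a+2s\zeta$, where $a$ runs over the roots of $P$ with $|a|<R+1$, and $\kappa=\e$.

Let $n\ge2$ and $R_1:=\sqrt n\,R+1$. We claim that there are unitary coordinates $z=(z',z_n)$ and a radius $R_1\le R_2\le A$ such that
\begin{equation}\label{eq:nozero}
P\ne0\quad\text{on }\{|z'|\le R_1+1,\ |z_n|=R_2\}.
\end{equation}
For a given $P$, it is enough to choose the last axis outside the zero set of the homogeneous part of top degree, and to take $R_2$ large. Condition \eqref{eq:nozero} is open in $P$, and the projective space of polynomials of degree at most $d$ is compact. This proves the claim.

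We replace $P$ by its square-free part. If $P$ does not depend on $z_n$, the set to be covered is empty by \eqref{eq:nozero}. Otherwise the resultant $Q(z')$ of $P$ and $\partial P/\partial z_n$ is a nonzero polynomial of degree at most $2d^2$. Put $\rho:=s^{\e/(2n)}\ge s$. Let $z$ be a point of our set, and let $w$ be a zero of $P$ with $|z-w|\le s$. Both points lie in $B(0,R_1)$.

Suppose first that $\dist(z',\{Q=0\})\le3\sqrt n\,\rho$. By the induction hypothesis, such points $z'$ are covered by the cores of charts $\widehat G_i$ in dimension $n-1$. The charts $(\widehat G_i(\zeta'),R_2\zeta_n)$ then cover the corresponding points $z$, and they contribute at most $A\rho^{\kappa(n-1,\e)}$ to the sum.

The remaining points $z'$ are covered by at most $A\rho^{-2(n-1)}$ polydiscs of radius $\rho$ in $\C^{n-1}$, each centred at one of these points. Let $a$ be such a centre. On the polydisc of centre $a$ and radius $3\rho$ the resultant does not vanish. By \eqref{eq:nozero}, the roots of $P(z',\cdot)$ of modulus less than $R_2$ are therefore given there by at most $d$ holomorphic functions $g$, with $|g|<R_2$. We have $w_n=g(w')$ for one of them, and the Cauchy estimates give $|z_n-g(z')|<As/\rho$. So $z$ belongs to the core of the chart
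$$
\zeta\longmapsto\big(a+\rho\zeta',\ g(a+\rho\zeta')+A(s/\rho)\,\zeta_n\big),
$$
whose Jacobian is at most $As/\rho$. These charts contribute at most
$$
A\rho^{-2(n-1)}(s/\rho)^\e\le A\rho^{1-2n}s^\e=A\rho .
$$
All the charts we have used are bounded by $A$. The lemma follows, with $\kappa(n,\e)=\e\,\kappa(n-1,\e)/(2n)$.
\end{proof}

\subsection{Sublevel sets of holomorphic maps}

\begin{proposition}\label{prop:cover}
For every $0<\e<1$ there is $\eta_0=\eta_0(n,\alpha,\e)>0$ with the following property. Let $N\ge1$, let $f:\D_2\to\C^N$ be holomorphic with $|f|\le1$, and let $0<\eta<\eta_0$. Then $\D_1\cap\{|f|\le\eta\}$ is covered by the cores of
\begin{enumerate}[(a)]
\item at most $\eta^{-\e}$ boxes with images in $\D_2\cap\{|f|\le5\eta\}$, and
\item finitely many charts $G:\D_2\to\D_2$ with $\sum J(G)^\gamma\le\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
We set $L:=2/\gamma$, $\e_0:=\e\gamma/8$ and $\kappa:=\kappa(n,\e_0)$. We define two scales
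$$
s:=\eta^\delta,\qquad\sigma:=s^{(2n+1)/\kappa},
$$
where $\delta>0$ is determined by $(s\sigma)^{2n}=\eta^{\e_0}$. We then fix an integer $d\ge(L+1)/\delta$. In this proof $A$ denotes constants depending only on $n,\alpha,\e$, and $\eta$ is small in terms of them. A chart $G:\D_2\to\D_2$ is called \emph{large} if $J(G)>\eta^L$, and \emph{small} otherwise.

\smallskip

1) {\it Subdividing a large chart.} We show that the core of a large chart $G$ is covered by the cores of two finite families of charts with images in $G(\D_2)$:
\begin{itemize}
\item charts $\widetilde G$, called the children of $G$, with $\sum J(\widetilde G)^{\e_0}\le\frac12J(G)^{\e_0}$;
\item at most $A\eta^{-\e_0}$ balanced charts, on the image of each of which $\sup|f|\le4\inf|f|+\eta$.
\end{itemize}

Put $F_0:=f\circ G$ and $F_k:=\Lambda^kG'$ for $1\le k\le n$. These maps are bounded by $A$ on $\D_{3/2}$. By the Laplace expansion of $\det G'$, we also have $|F_k|\ge\eta^L/A$ there for $k\ge1$.

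Cover $\D_1$ by at most $As^{-2n}$ polydiscs $a+\D_s$ with $a\in\D_1$, and fix one of them. Let $Q_k$ be the Taylor polynomial of degree $d$ at $0$ of the map $w\mapsto F_k(a+sw)$. Then
\begin{equation}\label{eq:Taylor}
|F_k(a+sw)-Q_k(w)|\le As^{d+1}\le\eta^{L+1},\qquad w\in\D_2 .
\end{equation}
The coefficients of $Q_k$ span a space of dimension at most $A$, whatever $N$ is. In a suitable orthonormal basis, $Q_k$ thus has at most $A$ nonzero components. Let $P$ be the product of the nonzero components of $Q_0,\dots,Q_n$. It is a nonzero polynomial of degree at most $A$. Set
$$
Y:=\{w\in\D_1\,;\ \dist(w,\{P=0\})\le\sigma\}.
$$

Lemma \ref{lem:tube} covers $Y$ by the cores of charts $G_i:\D_2\to\D_A$ with $\sum_iJ(G_i)^{\e_0}\le A\sigma^\kappa$. The children of $G$ are the charts $G(a+sG_i)$, for all $a$ and $i$. They are well defined because $As<1$, and
$$
\sum J(\widetilde G)^{\e_0}\le As^{-2n}\sigma^\kappa J(G)^{\e_0}=As\,J(G)^{\e_0}\le\tfrac12J(G)^{\e_0}.
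$$

Next put $\sigma':=\sigma/(4d\sqrt n)$, and cover $\D_1\setminus Y$ by at most $A\sigma^{-2n}$ polydiscs $b+\D_{\sigma'}$ with $b\in\D_1\setminus Y$. A nonzero component $q$ of some $Q_k$ has no zero in $B(b,\sigma)$. Factoring $q$ on the complex lines through $b$, we see that $\frac12\le|q(w)/q(b)|\le2$ when $|w-b|\le\sigma/(2d)$. Together with \eqref{eq:Taylor}, this gives
$$
|F_k(a+sw)|\le4\,|F_k(a+sw^*)|+5\eta^{L+1},\qquad w,w^*\in b+\D_{2\sigma'} .
$$
The error $5\eta^{L+1}$ is at most $\eta$, and for $k\ge1$ it is at most $|F_k(a+sw^*)|$. Hence the charts $\zeta\mapsto G(a+s(b+\sigma'\zeta))$ are balanced and have the required property. As $a$ and $b$ vary, their number is at most $A(s\sigma)^{-2n}=A\eta^{-\e_0}$.

\smallskip

2) {\it Iteration.} We start from the identity chart. We subdivide it, then subdivide its large children, and so on. The quantity $J^{\e_0}$ is at least halved at each generation, so we obtain a finite tree whose leaves are small or have no children. The sum of $J(G)^{\e_0}$ over the whole tree is at most $2$. The polydisc $\D_1$ is covered by the cores of the small charts of the tree and of the balanced charts produced along the way.

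The small charts satisfy
$$
\sum J(G)^\gamma\le2\,\eta^{L(\gamma-\e_0)}\le2\,\eta^{7/4}\le\eta ,
$$
which is (b). There are at most $2\eta^{-L\e_0}$ large charts, and so at most $A\eta^{-(L+1)\e_0}\le A\eta^{-\e/2}$ balanced ones. We keep only those whose core meets $\{|f|\le\eta\}$. Their images lie in $\{|f|\le5\eta\}$, and Lemma \ref{lem:normal} gives (a).
\end{proof}

\subsection{Sublevel sets of psh functions: Proof of Theorem 1}

\begin{proposition}\label{prop:psh}
For every $0<\e<1/4$ there is $t_0=t_0(n,\alpha,\e)$ with the following property. Let $\f\le0$ be psh on $\D_4$ and let $t\ge t_0$. Then
$$
\D_1\cap\{\f<-t\}\subset\mathcal N\cup\bigcup_{H\in\mathcal B}H(\D_1),
$$
where $\mathcal B$ is a family of at most $e^{\e t}$ boxes with images in $\D_2\cap\{\f<-(1-2\e)t\}$, and $\mathcal N$ is a Borel set such that $\mu_u(\mathcal N)\le e^{-t/\e}$ for every $u\in\Ha$.
\end{proposition}

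\begin{proof}
Fix an integer $m\ge2/(\gamma\e^2)$ depending only on $n,\alpha,\e$. We take $t$ large in terms of these data.

\smallskip

1) {\it A holomorphic substitute for $\f$.} We construct a holomorphic map $f:\D_2\to\C^N$ such that
\begin{equation}\label{eq:f}
|f|\le1,\qquad\int_{\D_2}|f|^2e^{-2m\f}d\lambda\le1,\qquad e^{m\f}\le C(mt)^n\big(|f|+e^{-mt}\big).
\end{equation}
For $a\in\D_2$ let $f_a$ be given by \eqref{eq:OT} with $\psi=m\f$. Since $\f\le0$, the mean value inequality gives $|f_a|\le1$ on $\D_3$. So $f_a$ has a Taylor polynomial $T_a$ at the origin, of degree at most $Cmt$, with $|f_a-T_a|\le e^{-mt}$ on $\D_2$.

The polynomials $T_a$ form a bounded set, and span a space of dimension $N\le C(mt)^n$. If $N=0$, then $f=0$ satisfies \eqref{eq:f}. Otherwise choose $a_1,\dots,a_N$ such that $|\det(T_{a_1},\dots,T_{a_N})|$, computed in a fixed basis, is at least half of its supremum. By Cramer's rule, every $T_a$ is a linear combination of the $T_{a_l}$ with coefficients of modulus at most $2$. Put $f:=N^{-1/2}(f_{a_1},\dots,f_{a_N})$. The first two properties in \eqref{eq:f} are clear, and the third follows from
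$$
c_ne^{m\f(a)}\le|f_a(a)|\le2\sum_l|f_{a_l}(a)|+(2N+1)e^{-mt}.
$$

\smallskip

2) {\it The points where $f$ is small.} Put $\eta:=e^{-m(1-\e)t}$ and apply Proposition \ref{prop:cover} with $\e/m$ in place of $\e$. We obtain a family $\mathcal B$ of at most $e^{\e t}$ boxes. By \eqref{eq:f}, $e^{m\f}\le C(mt)^n\eta$ on their images, and hence $\f<-(1-2\e)t$ there. Let $\mathcal N_1$ be the union of the cores of the charts in (b). By Lemma \ref{lem:twoterm},
$$
\mu_u(\mathcal N_1)\le C\sum J(G)^{2\gamma}\le C\eta\le\tfrac12e^{-t/\e}.
$$

\smallskip

3) {\it The remaining points.} It remains to estimate the mass of the set $\mathcal N_2:=\D_1\cap\{\f<-t\}\cap\{|f|>\eta\}$. The functions
$$
v_2:=\max\Big\{\frac\f t,-1\Big\},\qquad v_1:=\max\Big\{v_2,\ \frac{\log|f|}{mt}-\frac\e2\Big\}
$$
are psh on $\D_2$ with values in $[-1,0]$, and $v_1-v_2\ge\e/2$ on $\mathcal N_2$. Wherever $v_1>v_2$ we have $|f|^2e^{-2m\f}>e^{m\e t}$. By \eqref{eq:f}, the set $\{v_1>v_2\}$ has volume at most $e^{-m\e t}$. Lemma \ref{lem:twoterm}, with $G$ the identity, gives
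$$
\mu_u(\mathcal N_2)\le C\e^{-1}e^{-\gamma m\e t}\le C\e^{-1}e^{-2t/\e}\le\tfrac12e^{-t/\e}.
$$
We take $\mathcal N:=\mathcal N_1\cup\mathcal N_2$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Cover $K$ by finitely many polydiscs $a+\D_r$ such that $a+\D_{4r}\subset\Omega$. After rescaling and adding a constant to $u$, we are reduced to the case where $\Omega=\D_4$, $u\in\Ha$, and $K$ is replaced by $\D_1$.

Apply Proposition \ref{prop:psh} with $\e/4$ in place of $\e$. For $t\le t_0$ the estimate holds because $\mu_u(\D_1)\le C$. For $t\geq t_0$, each box of $\mathcal B$ lies in $\{\f<-(1-\e)t\}$. By Corollary \ref{cor:upper}, its core has mass at most $C\lambda(\{\f<-(1-\e)t\})^{\alpha/2}$. Summing over $\mathcal B$ and adding $\mu_u(\mathcal N)$ gives the result.
\end{proof}

\section{The integrability exponent}

\subsection{Proofs of Theorems 2, 3 and 4}

\begin{proof}[Proof of Theorem 2]
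Let $I:=\int_\Omega e^{-2\f}d\lambda\ge\lambda(\Omega)$, and choose $\e>0$ with $2\e<\alpha-\theta$. Since $\lambda(\{\f<-(1-\e)t\})\le Ie^{-2(1-\e)t}$, Theorem 1 gives
$$
\mu_u(K\cap\{\f<-t\})\le C\,I^{\alpha/2}e^{-(\alpha-2\e)t},\qquad t\ge0,
$$
with $C=C(K,\Omega,\alpha,\theta)$. We multiply by $\theta e^{\theta t}$, integrate in $t$, and add $\mu_u(K)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
We may assume that $x=0$ and that $\f\le0$ near $0$. For $c<c_0(\f)$, Theorem 2 applied to $c\f$ on a small ball shows that $c_{0,\alpha}(\f)\ge\theta c$ for all $\theta<\alpha$. Hence $c_{0,\alpha}(\f)\ge\alpha\,c_0(\f)$.

For the converse, let $c_0(\f)<b<c$. We shall construct a psh function $u$ with $[u]_\alpha<+\infty$ such that $e^{-\alpha c\f}$ is not $\mu_u$-integrable in any neighbourhood of $0$. Choose $0<\e<1/4$ so that
$$
1/\e>2b\qquad\text{and}\qquad(1-2\e)c>b+\e .
$$

Fix a small $r>0$, and let $C_r$ denote constants that do not depend on $t$. There are arbitrarily large $t$ such that
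$$
\lambda(\D_r\cap\{\f<-t\})\ge e^{-2bt},
$$
since otherwise $c_0(\f)\ge b$. For such a $t$, we apply Proposition \ref{prop:psh} to $\f(r\,\cdot)$ and dilate back. A small multiple of $|z|^2$ belongs to $\Ha$, so the exceptional set has volume at most $C_re^{-t/\e}$. If $t$ is large, one of the boxes $H$ must then satisfy
$$
\lambda(H(\D_1))\ge C_r^{-1}e^{-(2b+\e)t},\qquad H(\D_1)\subset\D_{2r}\cap\{\f<-(1-2\e)t\}.
$$
The potential $v$ associated with $H$ by Proposition \ref{prop:lower} satisfies $[v]_\alpha\le C$ and
$$
\int_{\D_{2r}}e^{-\alpha c\f}(dd^cv)^n\ge C_r^{-1}\exp\big(\alpha t\,[(1-2\e)c-b-\e/2]\big).
$$
The right hand side tends to $+\infty$ with $t$.

For each large $j$ we can thus find a psh function $v_j$ on $\C^n$ with $v_j(0)=0$, $[v_j]_\alpha\le C$ and
$$
\int_{\D_{1/j}}e^{-\alpha c\f}(dd^cv_j)^n\ge j\,2^{jn}.
$$
The function $u:=\sum_j2^{-j}v_j$ is psh and $[u]_\alpha\le C$. Since $(dd^cu)^n\ge2^{-jn}(dd^cv_j)^n$ for every $j$, it has the required property. Hence $c_{0,\alpha}(\f)\le\alpha c$ for every $c>c_0(\f)$, and the formula is proved.

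If $\nu_x(\f)<\alpha$, then $c_{x,\alpha}(\f)>1$ by \eqref{eq:Skoda}. The example following \eqref{eq:Kaufmann} shows that the conclusion can fail when $\nu_x(\f)=\alpha$: there $e^{-\f}(dd^cu)^n$ is a positive multiple of $|z_1|^{-2}\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
We use \cite[Theorem B]{ACKPZ09}: for $0<b<n$ there is $C(b,\Omega)$ such that $\int_\Omega e^{-2\f}d\lambda\le C(b,\Omega)$ for every $\f$ in the Cegrell class $\mathcal F(\Omega)$ with $\int_\Omega(dd^c\f)^n\le b^n$.

Write $q=\theta b$ with $\theta<\alpha$ and $b<n$. If $\Ca(E,\Omega)=0$, then $E$ is pluripolar and $\mu_u(E)=0$. Otherwise let $h$ be the regularized relative extremal function of $E$ in $\Omega$. It belongs to $\mathcal F(\Omega)$, has total mass $\Ca(E,\Omega)$, and equals $-1$ on $E$ outside a pluripolar set. Theorem 2 applied to $\f:=b\,\Ca(E,\Omega)^{-1/n}h$ gives
$$
\exp\big(q\,\Ca(E,\Omega)^{-1/n}\big)\,\mu_u(E)\le\int_Ke^{-\theta\f}d\mu_u\le C .
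$$

For the last assertion take $\Omega=B(0,1)$, $u=|z|^\alpha$ and $E=\overline{B(0,r)}$. Then $\mu_u(E)=\alpha^nr^{n\alpha}$ and $\Ca(E,\Omega)^{-1/n}=\log(1/r)$, so the inequality fails as $r\to0$ when $q>n\alpha$.
\end{proof}

\subsection{Some consequences}

Theorem 3 transfers every known estimate on $c_x$ to the H\"older integrability exponent. Here are three instances.

\begin{corollary}\label{cor:local}
Let $\f$ be psh near $x$, and let $u$ be psh near $x$ with $[u]_\alpha<+\infty$.
\begin{enumerate}
\item We have $\alpha/\nu_x(\f)\le c_{x,\alpha}(\f)\le n\alpha/\nu_x(\f)$.
\item Assume that $\f$ is locally bounded outside $x$ and that $\nu_x(\f)>0$. Let $e_j$ be the Lelong number of $(dd^c\f)^j$ at $x$, with $e_0=1$. Then
$$
c_{x,\alpha}(\f)\ge\alpha\sum_{j=0}^{n-1}\frac{e_j}{e_{j+1}} .
$$
\item If $e^{-2\f}$ is $\lambda$-integrable near $x$, then $e^{-\alpha\f}$ is $(dd^cu)^n$-integrable near $x$.
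\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem 3 with, respectively, \eqref{eq:Skoda}, the inequality $c_x(\f)\ge\sum_je_j/e_{j+1}$ of \cite{DP14}, and the openness theorem of \cite{Ber15}, which states that $c_x(\f)>1$ whenever $e^{-2\f}$ is integrable near $x$.
\end{proof}

\begin{remark}
For $u=\sum_j|\operatorname{Im}z_j|$, the measure $(dd^cu)^n$ is a multiple of the Lebesgue measure of $\R^n$. So if $e^{-2\f}$ is integrable in $\C^n$ near a real point, then $e^{-\f}$ is integrable in $\R^n$ near that point. For $\f=c\log|f|$ with $f$ a real polynomial, this recovers the inequality between real and complex log canonical thresholds \cite{Sai07}.
\end{remark}

Since Theorem 2 is uniform, it also gives an explicit exponent in the global form of the theorem of Dinh, Nguyen and Sibony.

\begin{corollary}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $u$ be an $\omega$-psh function which is H\"older continuous with exponent $\alpha$. Let $c>0$, and let $\mathcal P$ be a family of nonpositive $\omega$-psh functions such that $\sup_{\f\in\mathcal P}\int_Xe^{-2c\f}\omega^n<+\infty$. Then for every $0<q<\alpha c$,
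$$
\sup_{\f\in\mathcal P}\int_Xe^{-q\f}\,(\omega+dd^cu)^n<+\infty .
$$
\end{corollary}

\begin{proof}
Cover $X$ by compact subsets of finitely many coordinate balls. On each ball let $\rho\le0$ be a potential of $\omega$, smooth up to the boundary. Apply Theorem 2 with $\theta=q/c$ to the psh function $c(\f+\rho)$ and to a positive multiple of $u+\rho$.
\end{proof}

\begin{thebibliography}{ACKPZ09}

\bibitem[ACKPZ09]{ACKPZ09} P. \AA hag, U. Cegrell, S. Ko\l odziej, H. H. Pham, A. Zeriahi, \emph{Partial pluricomplex energy and integrability exponents of plurisubharmonic functions}, Adv. Math. 222 (2009), 2036--2058.

\bibitem[BT82]{BT82} E. Bedford, B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[Ber15]{Ber15} B. Berndtsson, \emph{The openness conjecture and complex Brunn-Minkowski inequalities}, in: Complex geometry and dynamics, Abel Symp. 10, Springer, 2015, 29--44.

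\bibitem[BN19]{BN19} G. Binyamini, D. Novikov, \emph{Complex cellular structures}, Ann. of Math. 190 (2019), 145--248.

\bibitem[CZ20]{CZ20} M. Charabati, A. Zeriahi, \emph{The continuous subsolution problem for complex Hessian equations}, arXiv preprint, July 2020.

\bibitem[DDK24]{DDK24} H. de Th\'elin, T.-C. Dinh, L. Kaufmann, \emph{Exponential equidistribution of periodic points for endomorphisms of $\mathbb P^k$}, arXiv:2409.19787.

\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Regularization of closed positive currents and intersection theory}, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem[DK01]{DK01} J.-P. Demailly, J. Koll\'ar, \emph{Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 525--556.

\bibitem[DP14]{DP14} J.-P. Demailly, H. H. Pham, \emph{A sharp lower bound for the log canonical threshold}, Acta Math. 212 (2014), 1--9.

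\bibitem[DN14]{DN14} T.-C. Dinh, V.-A. Nguyen, \emph{Characterization of Monge-Amp\`ere measures with H\"older continuous potentials}, J. Funct. Anal. 266 (2014), 67--84.

\bibitem[DNS10]{DNS10} T.-C. Dinh, V.-A. Nguyen, N. Sibony, \emph{Exponential estimates for plurisubharmonic functions and stochastic dynamics}, J. Differential Geom. 84 (2010), 465--488.

\bibitem[GZ17]{GZ17} V. Guedj, A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26, 2017.

\bibitem[Kau17]{Kau17} L. Kaufmann, \emph{A Skoda-type integrability theorem for singular Monge-Amp\`ere measures}, Michigan Math. J. 66 (2017), 581--594.

\bibitem[KN20]{KN20} S. Ko\l odziej, N. C. Nguyen, \emph{A remark on the continuous subsolution problem for the complex Monge-Amp\`ere equation}, Acta Math. Vietnam. 45 (2020), 83--91.

\bibitem[OT87]{OT87} T. Ohsawa, K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.

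\bibitem[Sai07]{Sai07} M. Saito, \emph{On real log canonical thresholds}, arXiv:0707.2308.

\bibitem[Sk72]{Sk72} H. Skoda, \emph{Sous-ensembles analytiques d'ordre fini ou infini dans $\C^n$}, Bull. Soc. Math. France 100 (1972), 353--408.

\bibitem[TY26]{TY26} S. Terzi, O. Yazici, \emph{$\alpha$-H\"older integrability exponent}, arXiv:2607.28839.

\bibitem[Yom87]{Yom87} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\end{thebibliography}

\end{document}
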